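\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbb{Y}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\D}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\cu}{\mathsf{u}}
\newcommand{\cv}{\mathsf{v}}
\newcommand{\introitem}[1]{\smallskip\noindent\textbf{#1.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
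\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Reconstruction of correlation functions\\[2pt] from conformal $d$-vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}\textbf{\large Abstract}\end{center}
Moriwaki proved that a conformally covariant system of correlation functions in dimension $d\geq2$ determines a conformal $d$-vertex algebra, whose axioms involve four-point functions only. We show that the converse fails in every dimension. For each $N\geq5$, there is a simple conformal $d$-vertex algebra whose correlation functions with fewer than $N$ points satisfy all the axioms, while an operator product expansion with $N$ points diverges everywhere. For unitary algebras, we prove the converse under either of two assumptions: each iterated expansion converges absolutely on some open set, or the structure constants up to energy $E$ have norm $\exp(o(E^2))$. The first assumption is not sufficient without unitarity.

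\tableofcontents

\begin{center}\textbf{\large Introduction}\end{center}

A conformal field theory can be described by all of its correlation functions, or by its operator product expansion (OPE) alone. For vertex algebras the two descriptions are interchangeable, because products of vertex operators sum to rational functions \cite[Proposition 3.5.1]{FHL}. Their non-chiral versions in dimension two are full field algebras \cite{HK} and full vertex algebras \cite{M1}.

Moriwaki \cite{M} extended both notions to every $d\geq2$. A \emph{$d$-CC system} consists of products $\m_{x_1,\dots,x_n}(a_1,\dots,a_n)$ for all $n$, subject to convergent cluster expansions. A \emph{conformal $d$-vertex algebra} consists of a single product $Y(a,x)b$, subject to convergence and crossing symmetry of four-point functions. His main theorem \cite[Theorem 2.12]{M} states that $Y(a,x)b=\m_{x,0}(a,b)$ turns the former into the latter. We ask whether this passage can be reversed, that is, whether the bootstrap equations suffice to produce all correlation functions.

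For $d=2$, the answer is positive for locally $C_1$-cofinite full vertex operator algebras \cite[Theorem 3.9]{M2}. That hypothesis concerns the chiral subalgebras and has no counterpart for $d>2$. The coherence theorem of Hollands \cite{Ho} compares the iterated OPEs once their convergence and analytic continuation are granted. Kravchuk, Qiao and Rychkov \cite{KQR} include the higher-point functions in their axioms. Adve \cite{Ad} records the sufficiency of the bootstrap equations for unitary theories as a standard conjecture, and proves its analogue for hyperbolic surfaces.

We call a conformal $d$-vertex algebra \emph{locally convergent} if each iterated OPE converges absolutely on some non-empty open set. This set may be arbitrarily small and may depend on the states. Our results are the following.

\introitem{Counterexamples}
The converse of Moriwaki's theorem is false, and it cannot be repaired by imposing the axioms on a bounded number of points. For all $d\geq2$ and $p\geq3$, we construct a simple conformal $d$-vertex algebra whose products of at most $p$ fields satisfy every axiom of a $d$-CC system, but in which a series
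\[
\sum_\D\bigl\langle u,Y(\phi,x)\,\pr_\D\m_{y_1,\dots,y_p}(\phi,\dots,\phi)\bigr\rangle
\]
diverges at every point. Counting $u$ as a point at infinity, this is the OPE of a $(p+2)$-point function. We also construct locally convergent counterexamples (Theorem \ref{thm_counter}). Both are built from a positive, crossing-symmetric four-point function which tends to zero in all three channels.

\introitem{Unitary theories}
For a unitary algebra $H$, let $T(E)$ be the supremum of $|(u,Y(a,\xi)b)|$ over $|\xi|=1$ and unit vectors $u,a,b$ of energy at most $E$. We prove that $H$ comes from a unique $d$-CC system if
\[
H\text{ is locally convergent},\qquad\text{or}\qquad \log T(E)=o(E^2)
\]
(Theorem \ref{thm_reconstruction}). Under the first assumption, convergence on small open sets yields correlation functions on the whole configuration space, together with cluster expansions on their full domains. The second assumption concerns three-point functions only. Neither requires a stress tensor or a cofiniteness condition. We do not know whether unitarity alone suffices, so the conjecture recorded in \cite{Ad} is not settled in full.

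\introitem{Energy bounds}
Both cases rest on one inequality, Proposition \ref{prop_key}, which holds in every unitary conformal $d$-vertex algebra. It also shows that $T(E)\leq C^E$ implies polynomial energy bounds (Theorem \ref{thm_energy}). For unitary vertex operator algebras, polynomial energy bounds were derived from boundedness assumptions of a related kind by Henriques and Tener \cite[Theorem 5.10]{HT}.

\smallskip
Section 1 contains the definitions and elementary norm estimates. Section 2 treats unitary algebras. Section 3, which is independent of Section 2, constructs the counterexamples. Appendix A proves a geometric lemma on cross-ratios.

\section{Preliminary}

In this section, we recall the two structures of \cite{M} and define local convergence and unitarity. We work over $\C$ and fix $d\geq2$.

\subsection{CC systems and vertex algebras}

Let $\g=\mathfrak{so}(d+1,1)$. Its generators $D,P_\mu,K_\mu,J_{\mu\nu}$ are normalized as in \cite{M}, so that for each $\al\in\R$ the formulas
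\begin{align*}
d_\al(D)&=-x\cdot\partial-\al, & d_\al(P_\mu)&=-\partial_\mu,\\
d_\al(K_\mu)&=|x|^2\partial_\mu-2x_\mu(x\cdot\partial+\al), & d_\al(J_{\mu\nu})&=x_\mu\partial_\nu-x_\nu\partial_\mu
\end{align*}
define a representation. For $X\in\g$ and $x\in\R^d$, set $X^x=\exp(-\mathrm{ad}\,x\cdot P)X$.

A $\g$-module $H$ is \emph{compact} if it is a direct sum of $D$-eigenspaces $H_\D$ with $\D\in\R$, each $H_{\leq E}=\bigoplus_{\D\leq E}H_\D$ is finite-dimensional, and the $J_{\mu\nu}$ integrate to $\SO(d)$. Set $H^\vee=\bigoplus H_\D^*$ and $\overline H=\prod H_\D$, with projections $\pr_\D$ and $\pr_{\leq E}$. Analyticity and convergence in $\overline H$ are understood after pairing with each $u\in H^\vee$. We write $\Conf_n$ for the space of $n$ distinct points of $\R^d$, which is connected.

\begin{dfn}[{\cite[Definition 2.1]{M}}]
A \textbf{$d$-CC system} is a compact module $H$ with a $\g$-invariant vector $\va$ and linear maps $\m_x:H^{\otimes n}\to\overline H$, for $n\geq1$ and $x\in\Conf_n$, such that:
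\begin{enumerate}
\item[CC1)] $\m_x(a_1,\dots,a_n)$ is real analytic in $x$ and symmetric in the pairs $(x_i,a_i)$;
\item[CC2)] $\m_0(a)=a$, and an argument $\va$ may be deleted together with its point;
\item[CC3)] replacing $a_q$ by $P_\mu a_q$ amounts to differentiating in the $\mu$-th coordinate of $x_q$, and $X\m_x(a)=\sum_q\m_x(\dots,X^{x_q}a_q,\dots)$ for $X\in\g$;
\item[CC4)] for $n\geq0$ and $m\geq1$, on the set of $(x,w)\in\Conf_{n+1}$ and $y\in\Conf_m$ with $\max_j|y_j|<\min_i|x_i-w|$, we have
\[
\m_{x,w+y}(a,b)=\sum_\D\m_{x,w}\bigl(a,\pr_\D\m_y(b)\bigr),
\]
with absolute and locally uniform convergence.
\end{enumerate}
\end{dfn}

If the maps are given only for $n\leq p$, and the axioms hold whenever at most $p$ points occur, we speak of a \emph{$p$-truncated system}.

\begin{dfn}[{\cite[Definition 2.11]{M}}]
A \textbf{conformal $d$-vertex algebra} is a compact module $H$ with a $\g$-invariant vector $\va$ and a bilinear product $Y(a,x)b\in\overline H$, $x\neq0$, whose components are finite sums of polynomials times real powers of $|x|$, such that:
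\begin{enumerate}
\item[V0)] $Y(P_\mu a,x)=\partial_\mu Y(a,x)$ and $[X,Y(a,x)]=Y(X^xa,x)$ for $X\in\g$;
\item[V1)] $Y(\va,x)=\mathrm{id}$, and $Y(a,x)\va$ is a power series with constant term $a$;
\item[V2)] for $a,b,v\in H$, there is a real analytic $\overline H$-valued function $\Phi(x,y)$ on $\{(x,y,0)\in\Conf_3\}$ to which
\begin{gather*}
\sum_\D Y(a,x)\pr_\D Y(b,y)v,\qquad \sum_\D Y(b,y)\pr_\D Y(a,x)v,\\
\sum_\D Y\bigl(\pr_\D Y(a,x-y)b,y\bigr)v
\end{gather*}
converge absolutely and locally uniformly for $|x|>|y|$, $|y|>|x|$ and $|y|>|x-y|$, respectively.
\end{enumerate}
\end{dfn}

By (V0) and \cite[Propositions 2.13 and 2.14]{M}, for $r>0$ and $g\in\SO(d)$,
\begin{align}
\begin{split}
&r^DY(a,x)r^{-D}=Y(r^Da,rx),\qquad gY(a,x)g^{-1}=Y(ga,gx),\\
&Y(a,x)\va=e^{x\cdot P}a,\qquad Y(a,x)b=e^{x\cdot P}Y(b,-x)a.
\end{split}\label{eq_basic}
\end{align}
The proof of \cite[Theorem 2.12]{M} uses at most three points. Thus, for $p\geq3$, a $p$-truncated system gives a conformal $d$-vertex algebra by $Y(a,x)b=\m_{x,0}(a,b)$. We say that the system \emph{extends} this algebra. An \emph{ideal} is a submodule stable under all $\pr_\D Y(a,x)$, and $H$ is \emph{simple} if it has no non-zero proper ideal.

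\begin{lem}\label{lem_unique}
A conformal $d$-vertex algebra has at most one extension to a $p$-truncated system, or to a $d$-CC system. In such an extension, $\pr_\D\m_x(a_1,\dots,a_n)$ lies in every ideal containing one of the $a_i$.
\end{lem}
\begin{proof}
We have $\m_x(a)=Y(a,x)\va$. On the open set $|x_1|>\max_{i>1}|x_i|$, (CC4) gives
\[
\m_x(a_1,\dots,a_n)=\sum_\D Y(a_1,x_1)\pr_\D\m_{x_2,\dots,x_n}(a_2,\dots,a_n).
\]
Both claims follow from (CC1) by induction on $n$.
\end{proof}

A bracketing $\tau$ of $a_1,\dots,a_k\in H$ is a binary tree with leaves $a_i$. Applying $\pr_{\D_v}Y(-,x_v)-$ at each internal vertex $v$ gives a vector $Y_\tau(a;\D,x)\in H$.

\begin{dfn}
A conformal $d$-vertex algebra is \textbf{locally convergent} if, for all $\tau$, $a_i\in H$ and $u\in H^\vee$, the sum
\begin{align}
\sum_{(\D_v)}\bigl|\langle u,Y_\tau(a;\D,x)\rangle\bigr|\label{eq_local}
\end{align}
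is finite on some non-empty open set of points $(x_v)$.
\end{dfn}

\subsection{Unitarity}

Let $\ee_1,\dots,\ee_d$ be the standard basis of $\R^d$, and $\vartheta$ the reflection in $\ee_1^\perp$. The following definition is modelled on the one for vertex operator algebras \cite{CKLW}, where $\Theta$ corresponds to the PCT operator multiplied by $(-1)^{L(0)}$.

\begin{dfn}
A conformal $d$-vertex algebra is \textbf{unitary} if it has a positive-definite Hermitian form $(-,-)$ with $\|\va\|=1$, and an anti-unitary involution $\Theta$, such that:
\begin{enumerate}
\item[U1)] $D^*=D$, $P_\mu^*=K_\mu$ and $J_{\mu\nu}^*=-J_{\mu\nu}$;
\item[U2)] $\Theta\va=\va$, $\Theta D=D\Theta$ and $\Theta Y(a,x)b=Y(\Theta a,\vartheta x)\Theta b$;
\item[U3)] $(u,Y(a,\ee_1)v)=(Y(e^{K_1}\Theta a,\ee_1)u,v)$ for $u,a,v\in H$.
\end{enumerate}
\end{dfn}

Let $H$ be unitary. For $x=rg\ee_1$, set $\Theta_x=r^{-D}ge^{K_1}\Theta g^{-1}r^{-D}$. By \eqref{eq_basic} and (U3),
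\begin{align}
(u,Y(a,x)v)&=\bigl(Y(\Theta_xa,x/|x|^2)u,v\bigr),\label{eq_adjoint}\\
(\va,Y(\Theta v,\ee_1)v)&=\|e^{K_1}v\|^2.\label{eq_two_point}
\end{align}
Set $\|v\|_r=\|r^{-D}v\|$ and $\cH_r=\{v\in\overline H\mid\|v\|_r<\infty\}$. The letter $\xi$ always denotes a unit vector of $\R^d$, and we write $P_\xi=\xi\cdot P$ and $K_\xi=\xi\cdot K$.

\begin{lem}\label{lem_norm}
\begin{enumerate}
\item $\pm iJ_{12}\leq D$. In particular, $D\geq0$.
\item $\|e^{K_\xi}v\|_r\leq2^{E+1}\|v\|_r$ for $v\in H_{\leq E}$ and $r\leq1$.
\item If $r+|c|<s$, the series $e^{c\cdot P}$ defines an operator $\cH_r\to\cH_s$ of norm at most $s^2/(s-r-|c|)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The operators $L_0=\frac12(D\pm iJ_{12})$, $L_{-1}=\frac12(P_1\mp iP_2)$ and $L_1=L_{-1}^*$ satisfy the $\mathfrak{sl}_2$ relations, and $L_1$ is locally nilpotent. If $L_0$ had a negative eigenvalue, it would have one on a vector $v\in\ker L_1$. This contradicts $\|L_{-1}v\|^2=2(v,L_0v)$, so (1) holds.

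For $v\in H_\D$, we have $\|P_\xi v\|^2=\|K_\xi v\|^2+2\D\|v\|^2$. By induction, $K_\xi$ has norm at most $\D$ on $H_\D$, and $P_\xi$ has norm at most $\D+1$. Since $r^{-D}e^{K_\xi}r^D=e^{rK_\xi}$, the binomial formula gives (2). If the degrees of $v$ lie in $[n,n+1)$, then
\[
\|e^{c\cdot P}v\|_s\leq\sum_k\binom{n+1+k}{k}\Bigl(\frac{|c|}s\Bigr)^k\|v\|_s\leq\Bigl(1-\frac{|c|}s\Bigr)^{-n-2}\Bigl(\frac rs\Bigr)^n\|v\|_r.
\]
Summing over $n$ gives (3).
\end{proof}

\section{Reconstruction in the unitary case}

In this section, $H$ is a unitary conformal $d$-vertex algebra. In Section \ref{sec_crossing}, we derive the main inequality from (V2). In Section \ref{sec_growth}, we use it to show that products of vertex operators grow subexponentially in the intermediate energies. In Section \ref{sec_glue}, we glue these products into a $d$-CC system.

\subsection{Estimates from crossing symmetry}\label{sec_crossing}

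Here $E\geq1$, and $C$ denotes absolute constants. For $0<s<1$, \eqref{eq_adjoint} gives
\begin{align}
\|s^DY(a,\xi)b\|^2=\sum_\D\bigl(b,Y(\Theta_\xi a,\xi)\pr_\D Y(s^{2D}a,s^2\xi)s^{2D}b\bigr),\label{eq_four}
\end{align}
which is finite by (V2). Let $W_s(E)$ be the supremum of $\|s^DY(a,\xi)b\|$ over unit vectors $a,b\in H_{\leq E}$, and set $W=W_{1/2}$. Let $T(E)$ be the supremum of $|(u,Y(a,\xi)b)|$ over unit vectors $u,a,b\in H_{\leq E}$. These numbers are finite, at least $1$, and independent of $\xi$.

By \eqref{eq_basic} and \eqref{eq_adjoint},
\begin{align}
(u,Y(a,\xi)v)=\bigl(Y(\Theta_{-\xi}v,-\xi)e^{K_\xi}u,a\bigr).\label{eq_three}
\end{align}
Hence, for $u,v\in H_{\leq E}$ and any $a\in H$,
\begin{align}
|(u,Y(a,\xi)v)|\leq C^EW(E)\|u\|\|v\|\|a\|_{1/2}.\label{eq_three_bound}
\end{align}
The next lemma is an instance of the known principle that crossing symmetry controls the tail of an OPE; compare \cite{PRER,HKS,Ad}.

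\begin{lem}\label{lem_WT}
There is an absolute constant $M$ such that $W(E)\leq2T(ME)$.
\end{lem}
\begin{proof}
Take $s^2=4/5$. By the third expansion in (V2) and \eqref{eq_basic}, the sum \eqref{eq_four} equals
\[
\sum_\D\bigl(s^{2D}b,Y(\pr_\D a',\xi)b\bigr),\qquad a'=4^{-D}Y(5^D\Theta_\xi a,\xi)4^Da.
\]
For unit vectors $a,b\in H_{\leq E}$, we have $\|a'\|_{1/2}\leq C^EW(E)$. Thus \eqref{eq_three_bound} gives $W_s(E)\leq C^EW(E)$. Splitting $Y(a,\xi)b$ at degree $ME$, we obtain
\[
W(E)\leq T(ME)+(2s)^{-ME}C^EW(E).
\]
Since $2s>1$, the last term is at most $W(E)/2$ for large $M$.
\end{proof}

Fix $\xi$ and $\psi\in H$, and set $\omega(a)=(\psi,Y(a,\xi)\psi)$. By \eqref{eq_three}, for $\ell<1$ this functional extends to $\cH_\ell$ with norm
\begin{align}
\nu_\psi(\ell)=\bigl\|\ell^DY(\Theta_{-\xi}\psi,-\xi)e^{K_\xi}\psi\bigr\|<\infty.\label{eq_nu}
\end{align}
Let $0<\ell\leq1/2$, and put $h=\ell/16$ and $r=1-h$. For $a\in H$, the function $t\mapsto(\psi,Y(a,t\xi)\psi)$ is a finite combination of real powers of $t$. Its Taylor series at $t=1$ gives
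\begin{align}
(\psi,Y(a,r\xi)\psi)=\omega(e^{-hP_\xi}a).\label{eq_taylor}
\end{align}
By Lemma \ref{lem_norm}, $e^{-hP_\xi}:\cH_{\ell/2}\to\cH_\ell$ has norm at most $6$, and $e^{hP_\xi}:\cH_{\ell/8}\to\cH_{\ell/4}$ has norm at most $16$.

\begin{lem}\label{lem_square}
For $b\in H_{\leq E}$, we have $\|Y(b,r\xi)\psi\|^2\leq C^EW(E)\,\|b\|_\ell^2\,\nu_\psi(\ell)$.
\end{lem}
\begin{proof}
Set $\delta=r^{-1}-r\in[\ell/8,\ell/4]$ and $a=Y(\Theta_{r\xi}b,\delta\xi)b$. By \eqref{eq_basic},
\[
\|a\|_{\ell/2}\leq\|a\|_{2\delta}\leq W(E)\|\Theta_{r\xi}b\|_\delta\|b\|_\delta\leq C^EW(E)\|b\|_\ell^2.
\]
By \eqref{eq_adjoint}, (V2) and \eqref{eq_taylor},
\[
\|Y(b,r\xi)\psi\|^2=\sum_\D(\psi,Y(\pr_\D a,r\xi)\psi)=\omega(e^{-hP_\xi}a)\leq6\|a\|_{\ell/2}\,\nu_\psi(\ell).\qedhere
\]
\end{proof}

The left-hand side above is quadratic in the field, whereas $\nu_\psi(\ell)$ appears only to the first power. This allows us to bound $\nu_\psi(\ell)$ in terms of its own square root.

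\begin{prop}\label{prop_key}
For all $\psi\in H$, $E\geq16$ and $0<\ell\leq\rho\leq1/2$,
\[
\nu_\psi(\ell)\leq C^EW(4E)\|\psi\|^2+2(\ell/\rho)^E\nu_\psi(\rho).
\]
\end{prop}
\begin{proof}
Let $a\in H$ with $\|a\|_\ell\leq1$, and set $a_0=\pr_{\leq E}a$. Then
\[
|\omega(a-a_0)|\leq(\ell/\rho)^E\nu_\psi(\rho).
\]
Set $b=\pr_{\leq4E}\,e^{hP_\xi}a_0$. Since $\|e^{hP_\xi}a_0\|_{\ell/4}\leq16\cdot8^E$, we have $\|b\|_\ell\leq16\cdot8^E$ and
\[
\|a_0-e^{-hP_\xi}b\|_\ell\leq6\|e^{hP_\xi}a_0-b\|_{\ell/2}\leq6\cdot2^{-4E}\cdot16\cdot8^E\leq\tfrac14.
\]
By \eqref{eq_taylor} and Lemma \ref{lem_square},
\[
|\omega(e^{-hP_\xi}b)|\leq\|\psi\|\,\|Y(b,r\xi)\psi\|\leq\tfrac14\nu_\psi(\ell)+C^EW(4E)\|\psi\|^2.
\]
Adding the three contributions gives
\[
|\omega(a)|\leq(\ell/\rho)^E\nu_\psi(\rho)+\tfrac12\nu_\psi(\ell)+C^EW(4E)\|\psi\|^2.
\]
Take the supremum over $a$ and subtract $\frac12\nu_\psi(\ell)$, which is finite.
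\end{proof}

Note that $E$ is unrelated to the energy of $\psi$. Using the inequality for a dyadic sequence of values of $E$, we obtain:

\begin{thm}\label{thm_energy}
There is a constant $C_H$ such that, for $a\in H_\D$ and $u,v\in H_{\leq E}$,
\[
|(u,Y(a,\xi)v)|\leq C_H\,e^{C\D\lambda(E)}\|a\|\|u\|\|v\|,\qquad
\lambda(E)=\sum_{1\leq2^j\leq CE}\Bigl(1+\frac{\log T(2^j)}{2^j}\Bigr).
\]
If $\log T(E)=o(E^2)$, then $\lambda(E)=o(E)$. If $\log T(E)=O(E)$, then $\lambda(E)=O(\log E)$, and the bound is polynomial in $E$.
\end{thm}
\begin{proof}
Let $\psi\in H_{\leq E}$ be a unit vector, and $J\geq4$ the least integer with $2^J\geq E$. Set $A_j=C^{2^j}W(2^{j+2})$ with $C$ large, and
\[
\ell_J=\tfrac12,\qquad\ell_j=\ell_{j+1}(4A_{j+1})^{-2^{-j}}\quad(4\leq j<J).
\]
We claim that $\nu_\psi(\ell_j)\leq2A_j$. For $j=J$, this is \eqref{eq_three_bound}. If it holds for $j+1$, then Proposition \ref{prop_key}, with $2^j$ in place of $E$, gives $\nu_\psi(\ell_j)\leq A_j+1$. Hence $|\omega(a)|\leq2A_4\ell_4^{-\D}\|a\|$. By Lemma \ref{lem_WT}, $\log(1/\ell_4)\leq C\lambda(E)$. Polarization completes the proof.
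\end{proof}

\subsection{Growth of iterated products}\label{sec_growth}

A \emph{window of height} $n\in\Z_{\geq0}$ is an operator $\chi(D)$, where $|\chi|\leq1$ and $\chi$ vanishes outside $[n,n+1)$. An example is the projection $\Pi_n$ onto these degrees. A \emph{windowed product} is obtained from a bracketing by applying $\chi_vY(-,\xi_v)-$ at each internal vertex $v$, where $\chi_v$ is a window of height $n_v$. Its \emph{size} is $|n|=1+\sum_vn_v$. From now on, constants may depend on $H$, the bracketing and the leaves. They do not depend on the windows or on the unit vectors.

Suppose that one $\xi_v$ moves along a great circle. By \eqref{eq_basic} and Lemma \ref{lem_norm} (1), a windowed product is then a trigonometric polynomial in the angle, of degree at most $C|n|$. We use two classical facts about a trigonometric polynomial of degree $m$. If it is bounded by $1$ on an arc of length $\delta$, it is bounded by $C_\delta^m$ on $\R$. If it is bounded by $1$ on $\R$, it is bounded by $e^{m|\mathrm{Im}\,\theta|}$ at $\theta\in\C$.

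\begin{lem}\label{lem_exp}
If $H$ is locally convergent, then windowed products $\psi$ satisfy $|(\va,\psi)|\leq C^{|n|}$.
\end{lem}
\begin{proof}
We may assume that the leaves are homogeneous. The sum \eqref{eq_local} is lower semicontinuous, so by Baire's theorem it is bounded on a non-empty open set. Fix the radii $|x_v|$ of a point of this set. Each term of the sum is homogeneous in $x_v$, of a degree affine in $(\D_v)$. Hence $|(\va,\psi)|\leq C^{|n|}$ when every $\xi_v$ lies in a fixed spherical cap. The first fact above, applied to one $\xi_v$ at a time, removes this restriction.
\end{proof}

\begin{lem}\label{lem_tame}
Assume that $H$ is locally convergent, and fix a bracketing and its leaves. There are $\rho>0$ and $A>1$ such that $\nu_\psi(\rho)\leq A^{|n|}$ for all corresponding windowed products $\psi$ and all $\xi$.
\end{lem}
\begin{proof}
We may assume that the leaves are unit vectors of $V=H_{\leq M}$, with $M$ an integer. For integers $k,E\geq1$, let $\cB_k(E)$ be the absolutely convex hull of all windowed products with at most $k$ leaves, heights at most $E$, and leaves of the form
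\[
P^\beta a/\beta!,\qquad a\in V,\quad\|a\|\leq1,\quad|\beta|\leq E.
\]
Here $\beta$ is a multi-index. This set is $\Theta$-stable and lies in $H_{\leq E+M+1}$. Constants in this proof depend on $k$ and $V$.

For $b\in H_\D$, we have $P_\mu^jb/j!=\pr_{\D+j}Y(b,\ee_\mu)\va$. Thus Lemma \ref{lem_exp}, applied to finitely many bracketings of homogeneous basis vectors of $V$, gives $|(\va,v)|\leq C^E$ on $\cB_k(E)$. Apply this bound to $\Pi_0Y(\Theta v,\ee_1)v\in\cB_{2k}(E)$. By \eqref{eq_two_point} and Lemma \ref{lem_norm} (2),
\begin{align}
\|v\|\leq C^E\qquad(v\in\cB_k(E)).\label{eq_B}
\end{align}

Let $X$ be one of the standard generators of $\g$. Write $X^x=X_0(x)+\eta(x)\cdot P$, where $X_0$ and $\eta$ are polynomial in $x$, and $X_0(x)$ lies in the span of $D,J_{\mu\nu},K_\mu$ and hence preserves $V$. Comparing coefficients in
\[
Xe^{x\cdot P}a=e^{x\cdot P}X_0(x)a+\eta(x)\cdot\partial_x\,e^{x\cdot P}a
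\]
shows that $X\cB_1(E)\subset C(E+1)\cB_1(E+1)$. The same holds for $\cB_k$ by induction, because
\[
X\chi(D)Y(v,\xi)v'=\chi(D-\deg X)\bigl(Y(X^\xi v,\xi)v'+Y(v,\xi)Xv'\bigr).
\]
Therefore $K_1^j/j!$ maps $\cB_k(E)$ into $C^j\binom{E+j}j\cB_k(E+j)$. It vanishes on $\cB_k(E)$ for $j>E+M+1$, so
\[
e^{\pm K_1}\cB_k(E)\subset C^E\cB_k(2E+M+1).
\]

After a rotation, we may assume that $\xi=-\ee_1$ and $\psi\in\cB_k(|n|)$. By the last inclusion and \eqref{eq_B},
\[
\bigl\|\Pi_mY(e^{K_1}\Theta\psi,\ee_1)e^{-K_1}\psi\bigr\|\leq C^{m+|n|}\qquad(m\geq0).
\]
Multiply by $\rho^m$, with $\rho=1/(2C)$, and sum over $m$. The assertion follows from \eqref{eq_nu}.
\end{proof}

Proposition \ref{prop_key} now improves exponential growth to subexponential growth.

\begin{prop}\label{prop_subexp}
Assume that $H$ is locally convergent or that $\log T(E)=o(E^2)$. For $a_1,\dots,a_k,v\in H$ and $\ep>0$, there is $C$ such that
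\[
\bigl\|\chi_1Y(a_1,\xi_1)\chi_2Y(a_2,\xi_2)\cdots\chi_kY(a_k,\xi_k)v\bigr\|\leq Ce^{\ep|n|}
\]
for all windows $\chi_i$ of heights $n_i$ and all unit vectors $\xi_i$.
\end{prop}
\begin{proof}
If $\log T(E)=o(E^2)$, apply Theorem \ref{thm_energy} to each factor.

Let $H$ be locally convergent. We use induction on $k$. The case $k=1$ follows from the finiteness of $W_s$ for every $s<1$. Let $k>1$ and $a_1\in H_\D$. Write the vector as $\chi_1Y(a_1,\xi_1)\psi_0$, where $\psi_0$ has size $m=|n|-n_1$. Take $\rho$ and $A$ from Lemma \ref{lem_tame} for the bracketing of $\psi_0$. Decreasing $\rho$, we may assume $\rho\leq\min(\ep,1/2)$. Set
\[
E=\max(16,\D,\ep^{-1}\log A),\qquad\ell=\rho e^{-\ep m},\qquad r=1-\ell/16.
\]
The number $E$ does not depend on the windows.

Since $r^D\chi_2$ is a window, $\psi=r^D\psi_0$ is a product of the same kind as $\psi_0$. Hence $\|\psi\|\leq Ce^{\ep m}$ by induction, and $(\ell/\rho)^E\nu_\psi(\rho)\leq1$. Proposition \ref{prop_key} gives $\nu_\psi(\ell)\leq Ce^{2\ep m}$. By \eqref{eq_basic} and Lemma \ref{lem_square},
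\[
\|\chi_1Y(a_1,\xi_1)\psi_0\|\leq r^{-n_1-1}\|Y(a_1,r\xi_1)\psi\|\leq Ce^{\ep n_1}\ell^{-\D}e^{\ep m}\leq Ce^{(\D+1)\ep|n|}.
\]
As $\ep$ was arbitrary, the induction is complete.
\end{proof}

\subsection{From vertex operator to CC system}\label{sec_glue}

We keep the assumption of Proposition \ref{prop_subexp}. For $|x_1|>\dots>|x_k|>0$ and $v\in H$, set
\begin{align}
\RR_x(a)v=\sum_{n_1,\dots,n_k\geq0}\Pi_{n_1}Y(a_1,x_1)\cdots\Pi_{n_k}Y(a_k,x_k)v.\label{eq_radial}
\end{align}
For $k=0$, $\RR$ is the identity.

\begin{lem}\label{lem_radial}
\begin{enumerate}
\item For $s>|x_1|$, the series \eqref{eq_radial} converges absolutely in $\cH_s$. Its sum is real analytic in $x$ and may be differentiated termwise.
\item For $r<|x_k|$, each component of $\RR_x(a)v$ is a bounded function of $v\in\cH_r$, locally uniformly in $x$. Thus $\RR_x(a)$ extends to a continuous linear map $\cH_r\to\overline H$.
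\item $\RR_x(a)\RR_y(b)v=\RR_{x,y}(a,b)v$ if $|x_k|>|y_1|$ and $v\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a_i\in H_{\D_i}$, $x_i=r_i\xi_i$, $r_0=s$ and $q_i=r_i/r_{i-1}$. After applying $s^{-D}$, the general term of \eqref{eq_radial} becomes
\[
\Bigl(\prod_ir_i^{-\D_i}\Bigr)\,q_1^D\Pi_{n_1}Y(a_1,\xi_1)\cdots q_k^D\Pi_{n_k}Y(a_k,\xi_k)\,r_k^{-D}v.
\]
The operator $q_i^D\Pi_{n_i}$ is $|q_i|^{n_i}$ times a window, also for nearby complex radii. Near a given direction $g\ee_1$, use the coordinates $\xi=ge^{\theta_2J_{12}}\cdots e^{\theta_dJ_{1d}}\ee_1$. The term is a trigonometric polynomial of degree at most $C|n|$ in each angle. For $|\mathrm{Im}\,\theta|\leq\ep$, its norm is therefore at most $C_\ep e^{C\ep|n|}\prod_i|q_i|^{n_i}$. For small $\ep$, the series converges normally on a complex neighborhood of $x$, which proves (1).

By \eqref{eq_adjoint}, $(u,\RR_x(a)v)=(u',v)$ for $u\in H$, where $u'$ is a sum of the form \eqref{eq_radial} at the points $x_i/|x_i|^2$ in reverse order. By (1), $u'$ is locally bounded in $\cH_{1/r}$. This proves (2). Part (3) is a regrouping of an absolutely convergent series.
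\end{proof}

Applying (V0) termwise, we see that $\RR_x(a)\va$ satisfies the identities in (CC3).

Let $x\in\Conf_k$. Call $c\in\R^d$ a \emph{center} for $x$ if the distances $|x_i-c|$ are distinct and non-zero. Order the pairs $(x_i,a_i)$ by decreasing distance from $c$, and set
\[
\m^c_x(a)=e^{c\cdot P}\RR_{x-c}(a)\va.
\]
By (CC3) for translations, the derivative in $c$ vanishes, so $\m^c_x$ is locally constant in $c$.

Now let $|x_1|>\dots>|x_k|>|x_{k+1}|=0$. Apply this observation to $\m^c_{x,0}(a,v)$ and let $c\to0$. For $v\in H$, we obtain
\begin{align}
e^{c\cdot P}\RR_{x-c}(a)e^{-c\cdot P}v=\RR_x(a)v\qquad\text{if }2|c|<\min_i(|x_i|-|x_{i+1}|).\label{eq_shift}
\end{align}
By continuity, this also holds for $v\in\cH_r$ when $r+2|c|<|x_k|$.

\begin{lem}\label{lem_center}
The vector $\m^c_x(a)$ does not depend on the center $c$.
\end{lem}
\begin{proof}
We first consider two fields $a,b$ and a vector $v\in H$. For fixed $c\neq0$, the function
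\begin{align}
e^{c\cdot P}\RR_{x-c,y-c}(a,b)e^{-c\cdot P}v=\m^c_{x,y,0}(a,b,v)\label{eq_pair}
\end{align}
is real analytic on the connected set $|x-c|>|y-c|>|c|$. By \eqref{eq_shift}, it agrees on an open subset, and hence everywhere, with the function $\Phi(x,y)$ of (V2). The same is true on $|y-c|>|x-c|>|c|$ with the fields in the opposite order, and with the same $\Phi$.

For the general case, by continuity in $x$ we may assume that the hyperplanes bisecting the segments $[x_i,x_j]$ are distinct. Two centers can then be joined by a path which avoids the $x_i$ and crosses one hyperplane at a time. After a translation, a given crossing takes place at $c=0$. Write $x=(x',x_j,x_{j+1},x'')$ in radial order, where $|x_j|=|x_{j+1}|$ is the only coincidence. For small $c$ with $|x_j-c|>|x_{j+1}-c|$, Lemma \ref{lem_radial} and \eqref{eq_shift} give
\[
\m^c_x(a)=\RR_{x'}(a')\Bigl(e^{c\cdot P}\RR_{x_j-c,x_{j+1}-c}(a_j,a_{j+1})e^{-c\cdot P}v\Bigr),\qquad v=\RR_{x''}(a'')\va.
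\]
On the other side of the hyperplane, the two middle fields are exchanged. Fix $r<|x_j|$ with $v\in\cH_r$. For small $c$, the expression in large parentheses is a continuous function $\cH_r\to\overline H$ of $v$. By \eqref{eq_pair}, it is the same on both sides when $v\in H$. Since $H$ is dense in $\cH_r$, the assertion follows.
\end{proof}

Hence, we have:

\begin{thm}\label{thm_reconstruction}
Let $H$ be a unitary conformal $d$-vertex algebra. Assume that $H$ is locally convergent or that $\log T(E)=o(E^2)$. Then $H$ extends to a unique $d$-CC system.
\end{thm}
\begin{proof}
Set $\m_x=\m_x^c$. A center for $x$ is also a center for all nearby configurations, so (CC1) follows from Lemma \ref{lem_radial}. Axiom (CC2) follows from (V1) and \eqref{eq_basic}. Axiom (CC3) follows from the corresponding identities for $\RR$, since $Xe^{c\cdot P}=e^{c\cdot P}X^c$ and $(X^c)^{x-c}=X^x$. By \eqref{eq_shift}, $\m_{x,0}(a,b)=Y(a,x)b$.

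For (CC4), fix $(x,w,y)$ and $r,s$ with $\max_j|y_j|<r<s<\min_i|x_i-w|$. Choose a common center $c$ for $(x,w)$ and $(x,w+y)$ sufficiently close to $w$. By Lemmas \ref{lem_norm} and \ref{lem_radial}, the following bounds are uniform near $(x,w,y)$. The functional
\[
L(v)=\bigl\langle u,e^{c\cdot P}\RR_{x-c}(a)e^{(w-c)\cdot P}v\bigr\rangle,
\]
which equals $\langle u,\m_{x,w}(a,v)\rangle$ on $H$, is bounded on $\cH_s$. The vector
\[
\m_y(b)=e^{(c-w)\cdot P}\RR_{w+y-c}(b)\va
\]
is bounded in $\cH_r$. By the Cauchy--Schwarz inequality,
\[
\sum_{\D\geq M}|L(\pr_\D\m_y(b))|\leq C(r/s)^M.
\]
Thus the series in (CC4) converges absolutely and locally uniformly to $L(\m_y(b))$. By Lemma \ref{lem_radial} (3), this equals $\langle u,\m_{x,w+y}(a,b)\rangle$. Uniqueness is Lemma \ref{lem_unique}.
\end{proof}

\section{Construction of counterexamples}

In this section, no positivity is assumed. In Sections \ref{sec_f} and \ref{sec_expansion}, we introduce a four-point function which vanishes in all channels and study its cluster expansions. In Section \ref{sec_polynomial}, we use it to attach a $d$-CC system to each polynomial $\kappa$. In Section \ref{sec_limit}, we let $\kappa$ tend to a formal power series. The products of at most $p$ fields survive this limit, while the next product need not.

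\subsection{A four-point function vanishing in all channels}\label{sec_f}

For four distinct points of $\R^d\cup\{\infty\}$, set $x_{ij}=x_i-x_j$ and
\[
\cu=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}=|z|^2,\qquad\cv=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}=|1-z|^2.
\]
Factors containing $\infty$ are omitted, and $z\in\C\setminus\{0,1\}$ is defined up to conjugation. The pairs $(\cu,\cv)$ form the closed subset
\[
\cR=\bigl\{|1-\sqrt\cu|\leq\sqrt\cv\leq1+\sqrt\cu\bigr\}
\]
of $\R_{>0}^2$. Permutations of the points act through the group generated by $(\cu,\cv)\mapsto(\cv,\cu)$ and $(\cu,\cv)\mapsto(\cu/\cv,1/\cv)$. Set
\[
\Omega=\{(\cu,\cv)\in\C^2\mid Z^2-(1+\cu-\cv)Z+\cu\neq0\text{ for all real }Z\geq1\}.
\]
This set is open and contains $(0,1)$, and $\cv\neq0$ on it. On $\cR$ the roots of the quadratic are $z,\bar z$, so each point of $\cR$ is moved into $\Omega$ by a permutation.

Let $\cF$ be the algebra of functions $h$ on $\cR$ which, for every ordering of the four points, can be written on $\cR\cap\Omega$ as a finite sum
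\begin{align}
h=\sum_{\lambda\in\R}\cu^\lambda h_\lambda(\cu,\cv),\qquad h_\lambda\text{ holomorphic on }\Omega.\label{eq_F}
\end{align}
Such a function extends holomorphically near each point of $\cR$. The span of $\cu\partial_\cu$ and $\cv\partial_\cv$ is permutation invariant, and $\cu^{\pm1},\cv^{\pm1}\in\cF$. Hence $\cF$ is stable under $\partial_\cu$ and $\partial_\cv$.

Consider the convergent integral
\[
f(z)=|z(1-z)|^{1/2}\int_\C|w(1-w)|^{-5/6}\,|w-z|^{-3/2}\,d^2w.
\]

\begin{lem}\label{lem_f}
The function $f$ is positive, symmetric in the four points, and belongs to $\cF$. More precisely,
\[
f=\cu^{1/12}f_0+\cu^{1/4}f_1,
\]
where $f_0,f_1$ are holomorphic on $\Omega$ and $f_0(0,1)>0$.
\end{lem}
\begin{proof}
The substitutions $w\mapsto\bar w,\,1-w,\,1/w$ give $f(z)=f(\bar z)=f(1-z)=f(1/z)$. By the formula of Dotsenko and Fateev \cite{DF}, for $z\notin[1,\infty)$ the integral equals
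\[
b_0\,|z|^{-1/3}\bigl|{}_2F_1(\tfrac5{12},\tfrac7{12};\tfrac56;z)\bigr|^2+b_1\bigl|{}_2F_1(\tfrac34,\tfrac7{12};\tfrac76;z)\bigr|^2
\]
with real constants $b_0,b_1$. Substituting $w\mapsto zw$ and letting $z\to0$, Fatou's lemma gives $b_0>0$. Thus $f_j=b_jg_j(z)g_j(\bar z)$, where $g_j$ is holomorphic on $\C\setminus[1,\infty)$ and $g_j(0)=1$. A symmetric holomorphic function of the roots of a monic quadratic is holomorphic in its coefficients, so $f_j$ is holomorphic on $\Omega$.
\end{proof}

\subsection{Cluster expansions}\label{sec_expansion}

Let $\cA_n$ be the algebra of functions on $\Conf_n$ generated by the coordinates, the real powers of the $|x_{ij}|$, and the elements of $\cF$ evaluated at any four of $x_1,\dots,x_n,\infty$. These functions are real analytic.

\begin{lem}\label{lem_single}
For $G\in\cA_{n+m}$, there is an expansion
\[
G(x,w+ty)=\sum_\lambda t^\lambda G_\lambda(x,w;y),\qquad G_\lambda\in\cA_{n+1}\otimes\cA_m,
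\]
with exponents in finitely many sets $\lambda_0+\Z_{\geq0}$. It converges absolutely and locally uniformly for $t>0$ with $t\max_j|y_j|<\min_i|x_i-w|$.
\end{lem}
\begin{proof}
It suffices to treat the generators, and we may take $w=0$. For convergence, we show that each is a finite sum of powers of $t$ times functions holomorphic in $t$ on the disc $|t|\max|y_j|<\min|x_i|$, with locally uniform bounds. For powers of distances, this follows from
\begin{align}
(x-ty)^2=(|x|-te^{i\theta}|y|)(|x|-te^{-i\theta}|y|),\label{eq_factor}
\end{align}
where $\theta$ is the angle between $x$ and $y$. The binomial series shows that their coefficients lie in $\cA_{n+1}\otimes\cA_m$.

Let $h\in\cF$, and suppose that $k$ of its four points are among the $ty_j$. For $k=0,4$, it does not depend on $t$. For $k=1,2$, by \eqref{eq_factor} and Lemma \ref{lem_app}, we can order the points so that $(\cu,\cv)\in\Omega$ on any given smaller closed disc. The same ordering works for nearby $x,y$. Moreover, $\cu$ is $t^{2k-2}$ times a holomorphic function without zeros. Thus \eqref{eq_F} has the required form. The case $k=3$ reduces to $k=1$: the cross-ratios of $(ty_1,ty_2,ty_3,x)$ are those of $(y_1^*,y_2^*,y_3^*,tx^*)$, where $x^*=x/|x|^2$.

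It remains to identify the coefficients. Those of $\cu^\lambda$ and $\cv$ lie in $\cA_{n+1}\otimes\cA_m$. For $k=2$, we have $(\cu,\cv)=(0,1)$ at $t=0$, and we insert the Taylor series of $h_\lambda$ at that point. For $k=1$ or $3$, the cross-ratios at $t=0$ are those of $w$ and three of the $x_i$, or those of $\infty$ and three of the $y_j$. In the former case one of the three points may be $\infty$. We insert the Taylor series of $h$, whose coefficients belong to $\cF$.
\end{proof}

We also need several clusters at once. Consider a rooted tree with $n$ leaves. An internal vertex $S$ is called a \emph{cluster}; it contains the $|S|$ leaves descending from it. Give each $S$ a parameter $t_S>0$ and a configuration $y^S$ indexed by its children. Put the root at $0$, and displace the children of $S$ from $S$ by $y^S\prod t_{S'}$, where $S'$ runs over $S$ and its ancestors. For small $t$, the leaves form a point $x(t)\in\Conf_n$.

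\begin{lem}\label{lem_joint}
For $G\in\cA_n$, the function $G(x(t))$ is a finite sum of monomials $\prod_St_S^{\lambda_S}$ times functions real analytic in $(t,y)$ near $t=0$. For $G=f$, all exponents of $t_S$ lie in $\frac16\Z_{\geq0}$, and they are positive if $S$ contains exactly two of the four points.
\end{lem}
\begin{proof}
We have $x_{ij}^2=\prod_{S\ni i,j}t_S^2$ times a unit, by which we mean an analytic function positive at $t=0$. This settles the powers of distances. Let $h\in\cF$. If no cluster contains exactly two of its points, then $\cu$ and $\cv$ are units whose value at $t=0$ lies in $\cR$, so $h$ is analytic there.

Otherwise, order the points so that some cluster contains $x_1,x_2$ but not $x_3,x_4$. Every cluster containing exactly two of the points then contains $\{x_1,x_2\}$ or $\{x_3,x_4\}$. Hence $\cu$ is a unit times the product of the corresponding $t_S^2$, and $\cv$ is a unit. Since $(\cu,\cv)\in\cR$ and $\cu\to0$, we have $\cv=1$ at $t=0$. Now use \eqref{eq_F} and Lemma \ref{lem_f}.
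\end{proof}

In particular, coefficients for nested or disjoint clusters may be extracted in any order. The parameter of the root need not be small, since $G$ is a finite sum of homogeneous functions.

\subsection{Construction of $d$-CC systems}\label{sec_polynomial}

Fix $\al>0$ and $p\geq3$, and put $N=p+2$. On $\Conf_N$, set
\[
Q=\prod_{i<j}|x_{ij}|^{-2\al/(N-1)},\qquad F=\prod_{i<j<k<l}f(x_i,x_j,x_k,x_l).
\]
For a polynomial $\kappa$, define connected functions by
\[
G^c_2=|x_{12}|^{-2\al},\qquad G^c_N=Q\,\kappa(F),\qquad G^c_n=0\quad(n\neq2,N).
\]
Set $G_0=1$ and $G_n=\sum_\pi\prod_{B\in\pi}G^c_{|B|}(x_B)$, where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Then $G_n\in\cA_n$ is symmetric, and
\begin{align}
\sum_id_\al(X)_{x_i}G_n=0\qquad(X\in\g).\label{eq_ward}
\end{align}
Suppose that a cluster $S$ contains $m$ of the $N$ points. By Lemma \ref{lem_joint}, the exponents of $t_S$ in $t_S^{m\al}QF^k$ lie in
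\begin{align}
\frac{m(N-m)}{N-1}\al+\frac k6\binom m2\binom{N-m}2+\frac16\Z_{\geq0}.\label{eq_order}
\end{align}

We recover the states from the correlation functions, in the spirit of \cite{GG}. Let $\mathcal S$ be the space of sequences $(v_n)_{n\geq0}$, where $v_n$ is a smooth function of $n$ distinct points of $\R^d\setminus\{0\}$. It is a $\g$-module under $\sum_id_\al(X)_{x_i}$, and rotations act on it. For $m\geq0$ and $y\in\Conf_m$, define $[y]_\D\in\mathcal S$ by
\[
\bigl(t^{m\al}G_{n+m}(x,ty)\bigr)_{n\geq0}=\sum_\D t^\D[y]_\D.
\]
Let $H_\D$ be the span of all the $[y]_\D$, and set $H^\kappa=\bigoplus_\D H_\D$ and $[y]=\sum_\D[y]_\D$. The empty configuration gives $\va=(G_n)_n$. The one-point configuration $0$ gives $\phi=(G_{n+1}(x,0))_n\in H_\al$.

\begin{lem}\label{lem_compact}
The space $H^\kappa$ is a compact $\g$-module, with $H_0=\C\va$ and $H_\D=0$ for $\D<0$. For each $M$, the dimension of $H_{\leq M}$ is bounded independently of $\kappa$. Moreover, $y\mapsto[y]_\D$ belongs to $H_\D\otimes\cA_m$, and
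\begin{align}
X[y]=-\sum_jd_\al(X)_{y_j}[y].\label{eq_action}
\end{align}
\end{lem}
\begin{proof}
Give $\mathcal S$ the commutative product $(v*v')_n(x)=\sum_{B}v(x_B)v'(x_{B^c})$, where $B$ runs over the subsets of $\{1,\dots,n\}$. For $y\in\Conf_m$, set $\gamma(t,y)=(t^{m\al}G^c_{n+m}(x,ty))_{n\geq0}$. Sorting the blocks of a partition by the points $y_j$ which they contain, we get
\[
\sum_\D t^\D[y]_\D=\va*\sum_\pi\prod_{B\in\pi}\gamma(t,y_B),
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ and the product is taken with $*$. The component $n=0$ of $\gamma$ is independent of $t$ and is a multiple of the unit for $*$. By \eqref{eq_order}, the other components have exponents at least $\al$. Thus it suffices to bound the dimension of the span of the coefficients of $\gamma$ with exponents in $[\al,M]$. There are three cases.

If $m=1$, the coefficients are combinations of the sequences $(\partial_y^\beta G^c_{n+1}(x,y)|_{y=0})_n$ with $|\beta|\leq M$.

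If $2\leq m\leq N-2$, only the functions $QF^k$ with $k\leq6M$ contribute, by \eqref{eq_order}. Each of them contributes a finite-dimensional space, by Lemma \ref{lem_single}.

If $m=N-1$, the only component is $t^\al|x|^{-2\al}$ times a function of $tx/|x|^2$ analytic at the origin. The coefficients are $|x|^{-2\al}$ times polynomials of degree at most $M$ in $x/|x|^2$.

In each case, the bound is independent of $\kappa$. Evaluations at configurations span $H_\D^*$, so $[y]_\D\in H_\D\otimes\cA_m$ by Lemma \ref{lem_single}. Equation \eqref{eq_action} follows from \eqref{eq_ward}. It shows that $H^\kappa$ is a submodule and that $D=\D$ on $H_\D$. Finally, $g[y]=[gy]$ for $g\in\SO(d)$.
\end{proof}

We have $[ty]=\sum_\D t^{\D-m\al}[y]_\D$. For $w\in\Conf_k$ and $y^q\in\Conf_{m_q}$, define $\m_w$ by comparing coefficients of the $t_q$, degree by degree, in
\begin{align}
\m_w\bigl([t_1y^1],\dots,[t_ky^k]\bigr)=[w_1+t_1y^1,\dots,w_k+t_ky^k].\label{eq_def_m}
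\end{align}

\begin{prop}\label{prop_polynomial}
For every $\al>0$ and every polynomial $\kappa$, the triple $(H^\kappa,\m,\va)$ is a $d$-CC system.
\end{prop}
\begin{proof}
We first check that $\m$ is well defined. The right-hand side of \eqref{eq_def_m} is computed by expanding
\[
s^{\al\sum_qm_q}\,G\bigl(x,s(w_1+t_1y^1),\dots,s(w_k+t_ky^k)\bigr)
\]
in $s$ and then in the $t_q$. By Lemma \ref{lem_joint}, we may instead begin with the coefficient of $t_q^{\D_q-m_q\al}$. It is the value of the sequence $[y^q]_{\D_q}$ at the remaining points, translated by $-sw_q$, multiplied by $s^{\D_q+\al\sum_{i\neq q}m_i}$. Hence the result depends only on the vector $[y^q]_{\D_q}$, and does so linearly.

The matrix elements of $\m_w$ lie in $\cA_k$ by Lemmas \ref{lem_compact} and \ref{lem_single}. Axioms (CC1) and (CC2) are now clear from \eqref{eq_def_m}. Axiom (CC3) follows from \eqref{eq_action}, since the substitution $x=w+y$ turns $d_\al(X)_x$ into $d_\al(X^w)_y$.

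For (CC4), let $b_j=[\eta^j]_{\D_j}$, and expand a matrix element of
\[
\bigl[\dots,w+t(y_1+t_1\eta^1),\dots,w+t(y_m+t_m\eta^m)\bigr],
\]
where the first dots stand for the clusters defining the $a_i$. Extracting the $t_j$ before $t$, or after $t$, gives the identity of expansions
\begin{align}
\m_{x,w+ty}(a,b)=\sum_\D t^{\D-\sum_j\D_j}\,\m_{x,w}\bigl(a,\pr_\D\m_y(b)\bigr).\label{eq_cluster_t}
\end{align}
By Lemma \ref{lem_single}, it converges at $t=1$ in the required sense.
\end{proof}

\begin{rem}
For $\kappa=0$, the $G_n$ are the correlation functions of the generalized free field. Thus they define a $d$-CC system for every $\al>0$, including the non-generic values omitted in \cite[Section 3]{M}.
\end{rem}

\subsection{Formal limits and divergence}\label{sec_limit}

Now let $\kappa$ be a formal power series. Let $\kappa_j$ be its truncation at degree $j$, and set $H^{(j)}=H^{\kappa_j}$.

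A \emph{term} is a formal expression built from the symbols $\va$ and $\phi$ by the following operations: $\pr_\D\m_x$ with at most $p$ arguments, the standard generators of $\g$, and the elements of $\SO(d)$. A term $a$ has a degree, and a value in every $H^{(j)}$. Let $\langle a\rangle_j$ be the coefficient of $\va$ in this value.

\begin{lem}\label{lem_stable}
The number $\langle a\rangle_j$ is constant for $j\geq j_0$. The bound $j_0$ can be chosen independently of the configurations and rotations occurring in $a$.
\end{lem}
\begin{proof}
By covariance, we can move rotations and elements of $\g$ to the leaves. There they are removed by
\[
K_\mu\phi=J_{\mu\nu}\phi=0,\qquad D\phi=\al\phi,\qquad P_\mu\phi=\pr_{\al+1}\m_{\ee_\mu}(\phi).
\]
The leaves $\va$ are removed by (CC2). These steps do not depend on $j$. We may therefore assume that $a$ is a tree with leaves $\phi$, in which each cluster $S$ has at most $p$ children and carries a degree $\D_S$. By \eqref{eq_def_m}, $\langle a\rangle_j$ is the coefficient of $\prod_St_S^{\D_S}$ in
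\begin{align}
\prod_St_S^{|S|\al}\,G_n(x(t))=\sum_\pi\prod_{B\in\pi}\Bigl(G^c_{|B|}(x_B(t))\prod_St_S^{|S\cap B|\al}\Bigr).\label{eq_tree}
\end{align}
Each factor on the right has non-negative exponents.

Let $|B|=N$. Choose a cluster $S$ which contains at least two points of $B$, while none of its children does. Then
\begin{align}
2\leq|S\cap B|\leq p=N-2.\label{eq_split}
\end{align}
By \eqref{eq_order}, $F(x_B)^k$ does not contribute once $k>6\max_S\D_S$.
\end{proof}

Denote the limit by $\langle a\rangle$. A \emph{context} is a term of degree zero with one empty slot of a prescribed degree $\D$. Filling the slot and applying $\langle-\rangle$ gives a linear functional on the formal span of the terms of degree $\D$. Let $H_\D$ be the quotient of this span by the common kernel of these functionals, and set $H^\kappa=\bigoplus_\D H_\D$. An operation followed by a context is again a context, so all operations descend to $H^\kappa$.

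\begin{prop}\label{prop_limit}
For every formal power series $\kappa$, the space $H^\kappa$ is a $p$-truncated system with $H_0=\C\va$ and $H_\D=0$ for $\D<0$. Its conformal $d$-vertex algebra is simple.
\end{prop}
\begin{proof}
A linear relation among terms which holds in $H^{(j)}$ for all large $j$ holds in $H^\kappa$. This gives the algebraic axioms and the statements on degrees.

If finitely many terms are independent in $H^\kappa$, then some matrix of their pairings with contexts is invertible. This matrix is the same in $H^{(j)}$ for large $j$. Hence $\dim H_{\leq M}<\infty$ by Lemma \ref{lem_compact}, and the contexts span $H^\vee$.

By the uniformity in Lemma \ref{lem_stable}, each matrix element of $\m_x$ or of a rotation coincides, as a function, with the corresponding one in $H^{(j)}$ for $j\geq j_0$. This gives analyticity, the differential identities, and the integrability of the $J_{\mu\nu}$.

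For (CC4) with $n+m\leq p$, choose such a $j_0$ for $\langle u,\m_{x,w+y}(a,b)\rangle$. By \eqref{eq_cluster_t}, this function determines every term of its cluster series in $H^{(j)}$. Thus all these terms are simultaneously independent of $j\geq j_0$. The series in $H^\kappa$ is therefore the convergent series of $H^{(j_0)}$.

Finally, a non-zero ideal contains a homogeneous vector which some context sends to a non-zero multiple of $\va$. By Lemma \ref{lem_unique}, the ideal contains $\va$, and hence equals $H^\kappa$.
\end{proof}

Define $u\in H_\al^*$ by $\langle u,a\rangle=\langle\pr_0Y(\phi,\ee_1)a\rangle$. For $x\neq0$ and $y\in\Conf_p$, set
\[
s_\D(x,y)=\bigl\langle u,Y(\phi,x)\,\pr_\D\m_y(\phi,\dots,\phi)\bigr\rangle.
\]

\begin{thm}\label{thm_counter}
Let $d\geq2$, $p\geq3$ and $\al>0$. In both of the following cases, $H^\kappa$ is a simple conformal $d$-vertex algebra which extends to a $p$-truncated system but not to a $(p+1)$-truncated system. In particular, it does not come from a $d$-CC system.
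\begin{enumerate}
\item $\kappa(s)=\sum_kk!\,s^k$. In this case, the terms of $\sum_\D s_\D(x,y)$ are unbounded for every $x\neq0$ and every $y\in\Conf_p$.
\item $\kappa(s)=(1-s/s_0)^{-1}$, where $s_0=F(\infty,x^0,y^0)$ for some $y^0\in\Conf_p$ and $|x^0|>\max_j|y^0_j|$. In this case, $H^\kappa$ is locally convergent.
\end{enumerate}
\end{thm}
\begin{proof}
In $H^{(j)}$, we have $\langle u,v\rangle=v_1(\ee_1)$ for $v\in H_\al$. By \eqref{eq_cluster_t}, the series $\sum_\D t^{\D-p\al}s_\D$ in $H^{(j)}$ is the expansion of
\[
\langle u,[x,ty]\rangle=\lim_{x'\to\infty}|x'|^{2\al}G_N(x',x,ty).
\]
Passing to the limit in each coefficient, we obtain in $H^\kappa$ the formal identity
\begin{align}
\sum_\D t^{\D-p\al}s_\D(x,y)=\Gamma(t)+Q(t)\,\kappa(F(t)).\label{eq_final}
\end{align}
Here $\Gamma(t)$ is the convergent contribution of the partitions into pairs. The function $Q(t)=\lim|x'|^{2\al}Q(x',x,ty)$ is a power of $t$ times a unit, and $F(t)=F(\infty,x,ty)$. By Lemmas \ref{lem_f} and \ref{lem_joint}, $F(t)$ is a convergent power series in $t^{1/6}$ which vanishes to order exactly $\binom p2$. Thus $F=\sigma^{\binom p2}$ for a holomorphic local coordinate $\sigma$ at $t^{1/6}=0$.

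Suppose that $H^\kappa$ had a $(p+1)$-truncated extension. By Lemma \ref{lem_unique}, it would agree with our system on at most $p$ points. By (CC4), the left-hand side of \eqref{eq_final} would converge absolutely to a real analytic function $\Sigma(t)$ for $t>0$ with $t\max_j|y_j|<|x|$. We show that this is impossible in both cases.

(1) Assume that the $s_\D(x,y)$ are bounded at some point. The exponents in \eqref{eq_final} lie in finitely many sets $\lambda+\frac16\Z_{\geq0}$, so the series converges absolutely for $0<t<1$. Then $\kappa(F(t))$ is a convergent power series in $t^{1/6}$, and hence in $\sigma$. This is false, since $\kappa$ has radius of convergence zero.

(2) Take $(x,y)=(x^0,y^0)$. By \eqref{eq_final},
\[
(\Sigma(t)-\Gamma(t))(1-F(t)/s_0)=Q(t)
\]
for small $t$, and by analyticity for $t=1$. But $F(1)=s_0$ and $Q(1)>0$.

It remains to prove local convergence in case (2). Consider a tree in which every cluster has at most $p$ children. By \eqref{eq_split} and Lemma \ref{lem_joint}, each $F(x_B(t))$ is a convergent power series in the $t_S^{1/6}$ without constant term. Since $\kappa$ is holomorphic at $0$, the series \eqref{eq_tree} converges absolutely for small $t$, locally uniformly in the configurations.

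In \eqref{eq_local}, write $x_v=\xi_v\prod t_{v'}$, where $v'$ runs over $v$ and its ancestors. Express $u$ through contexts and the $a_i$ through terms, and remove the symmetry operations as in Lemma \ref{lem_stable}. The iterated OPE becomes a finite combination of subseries of series \eqref{eq_tree}, with coefficients independent of the summation indices. Hence \eqref{eq_local} is finite for all unit vectors $\xi_v$ once the $t_v$ are small enough.
\end{proof}

By case (2), unitarity cannot be dropped from the locally convergent case of Theorem \ref{thm_reconstruction}.

\appendix

\section{Cross-ratios of complex points}

In this appendix, we prove the geometric fact used in Lemma \ref{lem_single}. Its first part is a version of the result of \cite{KQR} that the radial cross-ratios have modulus less than one in the forward tube. Squares of complex vectors are taken with the bilinear form. For a closed ball $B\subset\R^d$, set
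\[
L(B)=\{\zeta\in\C^d\mid(\zeta-x)^2\neq0\text{ for all }x\in\R^d\setminus B\}.
\]

\begin{lem}\label{lem_app}
We have $(\cu,\cv)\in\Omega$ in each of the following cases.
\begin{enumerate}
\item $x_1,x_2\in L(B)$, and $x_3,x_4$ are distinct points of $(\R^d\cup\{\infty\})\setminus B$.
\item $x_2\in L(B)$, and $x_1,x_3,x_4$ are distinct points of $(\R^d\cup\{\infty\})\setminus B$ such that, on the circle through them, the arc from $x_3$ to $x_4$ avoiding $x_1$ does not meet $B$.
\end{enumerate}
Any three distinct points outside $B$ can be ordered as in (2).
\end{lem}
\begin{proof}
For $\zeta=a+ib$, the real zeros of $(\zeta-x)^2$ form the set
\[
\{x\mid|x-a|=|b|,\ (x-a)\cdot b=0\}.
\]
The maximum of $\xi\cdot x$ on this set is $\xi\cdot a+|\xi\wedge b|$, a convex function of $\zeta$. Since $B$ is an intersection of half-spaces, $L(B)$ is convex.

If $x_4\neq\infty$, let $\iota(\zeta)=(\zeta-x_4)/(\zeta-x_4)^2$. The identity
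\[
(\iota\zeta-\iota x)^2=\frac{(\zeta-x)^2}{(\zeta-x_4)^2(x-x_4)^2}
\]
shows that $\iota$ preserves cross-ratios and maps $L(B)$ into $L(\iota B)$. We may therefore assume that $x_4=\infty$. Then
\[
x_{13}^2\bigl(Z^2-(1+\cu-\cv)Z+\cu\bigr)=\bigl((Z-1)x_1+x_2-Zx_3\bigr)^2.
\]
Let $Z\geq1$. In case (1), the right-hand side is $Z^2(\zeta-x_3)^2$, where $\zeta=(1-Z^{-1})x_1+Z^{-1}x_2$ lies in $L(B)$. In case (2), it is $(x_2-x)^2$, where $x=x_1+Z(x_3-x_1)$ lies on the given arc. In both cases it is non-zero. The last assertion holds because a ball meets a line in a connected set.
\end{proof}

\end{document}
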